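# Beyond the second pole of Witten zeta functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matuzas determined the second pole of the Witten zeta function of every irreducible root system. We determine all poles, with their orders and signs, in a larger half-plane. This gives at least the first five poles in every rank $r\ge4$, the first seven for $F_4,E_6,E_7,E_8$, and the first seven or ten in the classical types of rank at least 10. We show that the number of positive poles tends to infinity in each classical family. We also show that candidate poles with an odd shift never contribute.

## 1. Introduction

Let $\Phi$ be a reduced crystallographic root system of rank $r$, with $N$ positive roots and Weyl group $W$. Put $I=\{1,\dots,r\}$. Regard a positive coroot $\beta=\sum b_i(\beta)\beta_i$ as the linear form $\sum b_i(\beta)x_i$ on $\mathbb R^r$, and let $P$ be the product of these forms. Then $W$ preserves $\mathbb Z^r$ and $|P|$, and the positive orthant is a chamber. The Witten zeta function $\sum_\lambda(\dim V_\lambda)^{-s}$ equals $P(1,\dots,1)^s\xi_\Phi(s)$, where
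$$\xi_\Phi(s)=\sum_{m\in\mathbb Z_{>0}^r}P(m)^{-s}.$$

For $J\subseteq I$, the symbols $N_J,P_J,W_J,\xi_J$ refer to the parabolic subsystem $\Phi_J$, with $\xi_\emptyset=1$. Let $C_J$ be the face where $x_i=0$ for $i\in J$ and $x_i>0$ otherwise. For $J\ne I$ put
$$\ell_J(s)=(N-N_J)s-(r-|J|),\qquad q_J=\frac{r-|J|}{N-N_J},\qquad 
\mathcal P_J=\int_{C_J\cap\{\sum x_i=1\}}(P/P_J)^{-q_J}.$$
The measure is obtained by eliminating one coordinate, and $0<\mathcal P_J\le\infty$.

### Previous results

For irreducible $\Phi$ the following was known.

- The first pole is $r/N$ [LL]. Its residue is evaluated in [M1].
- Au [Au] found all positive poles in ranks two and three, following Romik [R] for $A_2$. They are simple.
- The second pole is $(r-1)/(N-1)$. It is simple with negative residue [M3]. The residue is evaluated for $F_4$ and the classical types in [M3, M4].
- Every pole has the form $(r-|J|-k)/(N-N_J)$ with an integer *shift* $k\ge0$. Multivariable residue formulas and a bound on orders by chains of subsets are in [M2]. They do not decide which candidates are poles of $\xi_\Phi$.
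- By [M5], $(r-4)/(N-2)$ is a pole for $A_r$, $r\ge5$, and $(r-3)/(N-1)$ is a pole for $D_r$. These are double exactly for $A_{12},A_{20},D_8$. The point $(r-3)/(N-1)$ is not a pole for $B_r,C_r$ when $r\ge4$ and $r\ne7,11$. That paper also shows that the shift $k=1$ contributes nothing when no longer chain is involved.

To my knowledge, the third pole had not been determined in any rank above three.

### New results

**Theorem 1.** *Let $\Phi$ be irreducible of rank $r\ge3$, and put*
$$\sigma_\Phi=\max\Big(\Big\{\frac{r-3}{N-1}\Big\}\cup\{q_J:4\le|J|<r\}\Big).$$
*The poles of $\xi_\Phi$ in $\Re s>\sigma_\Phi$ are exactly the numbers $q_J>\sigma_\Phi$. With three exceptions, each such pole $q$ is simple and*
$$\operatorname*{Res}_{s=q}\xi_\Phi(s)=\sum_{J:\,q_J=q}\frac{\mathcal P_J\,\xi_J(q)}{N-N_J}.\tag{1}$$
*All sets $J$ in this sum have the same size $j$, and every term is finite and nonzero with sign $(-1)^j$. The exceptions are double poles:*
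$$\xi_{A_4}(s)\sim\frac{\zeta(1/4)^2}{16(s-\frac14)^2},\qquad
\xi_{B_4}(s)\sim\frac{2^{-4/7}\zeta(1/7)^2}{98(s-\frac17)^2},\qquad
\xi_{C_4}(s)\sim\frac{2^{-1/7}\zeta(1/7)^2}{98(s-\frac17)^2}.$$

In particular, the **third pole** is $(r-2)/(N-3)$ in types $A,D,E$ and $(r-2)/(N-4)$ in types $B,C,F$. It is simple with positive residue.

For $E_6,E_7,E_8$, for $A_r$ with $r\ge10$, and for $D_r$ with $r\ge7$, the first seven poles are
$$\frac rN>\frac{r-1}{N-1}>\frac{r-2}{N-3}>\frac{r-2}{N-2}>\frac{r-3}{N-6}>\frac{r-3}{N-4}>\frac{r-3}{N-3}.$$
For $B_r,C_r$ with $r\ge10$, the first ten poles are these together with $\frac{r-2}{N-4},\frac{r-3}{N-9},\frac{r-3}{N-5}$. In rank four the theorem gives:

| Type | Poles in $\Re s>1/(N-1)$ |
|---|---|
| $A_4$ | 2/5, 1/3, 2/7, 1/4 (double), 1/6 |
| $B_4,C_4$ | 1/4, 1/5, 1/6, 2/13, 1/7 (double), 1/10, 1/11, 1/12 |
| $D_4$ | 1/3, 3/11, 2/9, 1/5, 1/6, 1/9 |
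| $F_4$ | 1/6, 3/23, 1/10, 2/21, 1/11, 1/15, 1/20 |

The only remaining positive candidate in rank four is $1/(N-1)$. Together with [M5], this determines all positive poles for $B_4,C_4,D_4$.

**Theorem 2.** *For every $\Phi$ there are entire functions $H_c$ such that*
$$\xi_\Phi(s)=\frac1{Ns-r}\sum_cH_c(s)\prod_{J\in c}\Gamma\Big(\frac{\ell_J(s)}2\Big),$$
*where $c$ runs over the chains, possibly empty, of nonempty proper subsets of $I$. Thus only even shifts contribute, in the whole plane and at poles of any order.*

This explains in all ranks the cancellations that Au observed in ranks two and three.

For the classical families, put
$$p_m=\frac2{r+m+1}\ \ (A_r),\qquad p_m=\frac1{r+m}\ \ (B_r,C_r),\qquad p_m=\frac1{r+m-1}\ \ (D_r).$$
In any type, let $n_m$ be the largest $N_J$ with $|J|=m$.

**Theorem 3.** *Let $\Phi=X_r$ run through one of the four classical families.*

**(a)** *Fix $j,n\ge0$. Suppose that for large $r$ some $J$ has $|J|=j$ and $N_J=n$, but no $K$ has $N_K=n$ and $j-|K|\in\{2,4,\dots\}$. Then for all large $r$, the point $(r-j)/(N-n)$ is a simple pole whose residue is (1) and has sign $(-1)^j$. Every $n$ admits such a $j$, and the number of positive poles tends to infinity with $r$.*

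**(b)** *The poles $q$ for which $r-Nq$ stays bounded satisfy $r-Nq=k+O(1/r)$ with an integer $k\ge0$. Every $k\ge0$ occurs.*

**(c)** *Let $m\ge1$ in type $A$, $m\ge2$ in types $B,C$, and $m\ge4$ in type $D$. Put $q=p_m$ and $d=r-m$. If $d\ge1$ and $q(n_m-1)<1$, for example if $r>m^2$, then $\xi_{X_r}$ has at most a simple pole at $q$, and*
$$\operatorname*{Res}_{s=q}\xi_{X_r}(s)=q\,\kappa\,G\,\xi_{X_m}(q),\qquad 
G=\frac{\prod_{k=1}^{d-1}\Gamma(kq/2)\prod_{k=1}^{d}\Gamma(1-kq/2)}{d!\,\Gamma(1-q/2)^d}.$$
*Here $\kappa=\prod_{k=m+1}^r2\sin(\pi kq/2)$ in type $A$, $\kappa=2^{1-d-dq}$ in type $B$, and $\kappa=2^{1-d}$ in types $C,D$. For fixed $m$, the residue is nonzero for all but finitely many $r$.*

The shape of (1) agrees with the generic formula of [M2], and the type $A$ face integrals in (c) are also evaluated in [M5]. The main difficulty beyond the second pole is nonvanishing, because $\xi_J(q)$ is then a multiple series evaluated outside its domain of convergence. The following theorem supplies what Theorem 1 needs.

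**Theorem 4.** *If $\Phi$ is irreducible of rank $r\le3$, then $\xi_\Phi(s)$ is finite and $(-1)^r\xi_\Phi(s)>0$ for $0<s<1/(N-r+1)$.*

The endpoint is the smallest positive pole, so the range is optimal.

We do not classify all positive poles in arbitrary rank, and the rank threshold in Theorem 3(a) is not explicit. Apart from classical facts, the proofs use one recent result, and only in Theorem 3. Au and Onodera [AO, Theorem 1.1] proved that $\xi_\Phi$ is holomorphic at $0$ and that, with $e_i$ the exponents,
$$\xi_\Phi(0)=(-1)^re_1\cdots e_r/|W|.\tag{2}$$

## 2. Continuation and residues

We encode the lattice sum in a homogeneous distribution and continue it by induction on the rank. Extension across the origin follows the standard method of [H, §3.2].

### 2.1 The distributions

Put $L_J=z+|J|-N_Js$ and $Z_\emptyset=1/z$. For $J\ne\emptyset$, define a distribution $Z_J=Z_J(s,z)$ on $\mathbb R^J$ by
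$$\langle Z_J,\varphi\rangle=\int_0^\infty t^{z+|J|-1}\sum_\lambda|P_J(t\lambda)|^{-s}\varphi(t\lambda)\,dt
=\sum_\lambda|P_J(\lambda)|^{-s}\int_0^\infty t^{L_J-1}\varphi(t\lambda)\,dt.$$
The sums run over $\lambda\in\mathbb Z^J$ with $P_J(\lambda)\neq0$. The first sum has $O(t^{-|J|})$ nonzero terms, and none for large $t$. Since $|P_J(\lambda)|\ge1$, both expressions converge absolutely for $\Re z>N\max(\Re s,0)$. The distribution $Z_J$ is even and $W_J$-invariant.

Fix a nonnegative radial function $\chi_J\in C_c^\infty(\mathbb R^J\setminus0)$ with $\int_0^\infty\chi_J(tx)\,dt/t=1$ for $x\ne0$. The series for $\langle Z_J,\chi_J\rangle$ also converges when $\Re s>2$ and $\Re L_J>-1$, because $|P_J(\lambda)|\ge\prod|\lambda_i|$. Therefore
$$\langle Z_J,\chi_J\rangle=|W_J|\,\xi_J(s)\quad\text{on the line }L_J=0.\tag{3}$$
Fubini's theorem and the substitution $u=at$ give
$$\langle Z_J,\varphi\rangle=\int_0^\infty a^{L_J-1}\,\big\langle Z_J,\ \chi_J\,\varphi(a\,\cdot)\big\rangle\,da.\tag{4}$$
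This recovers $Z_J$ from its restriction to $\mathbb R^J\setminus0$.

**Lemma 5.** *Let $J\subsetneq K\subseteq I$, and write $x=(x',y)\in\mathbb R^{K\setminus J}\times\mathbb R^J$. On the open set $\Omega_J=\{P_K/P_J\ne0\}$, the difference*
$$Z_K-|P_K/P_J|^{-s}\,(dx'\otimes Z_J)$$
*is entire in $(s,z)$. The $W_K$-translates of the sets $\Omega_J$ cover $\mathbb R^K\setminus0$.*

*Proof.* Let $\varphi\in C_c^\infty(\Omega_J)$. Then $\psi=|P_K/P_J|^{-s}\varphi$ is smooth. For every $A$, Poisson summation gives
$$t^{|K|-|J|}\sum_{\lambda'\in\mathbb Z^{K\setminus J}}\psi(t\lambda',y)=\int\psi(x',y)\,dx'+O(t^A)\qquad(t\to0).$$
The error is uniform in $y$, locally uniform in $s$, and controlled by finitely many derivatives of $\varphi$.

Put $y=t\lambda$, multiply by $t^{|J|}|P_J(t\lambda)|^{-s}$, and sum over the $O(t^{-|J|})$ relevant $\lambda$. This costs only a fixed power of $t$. So the $t$-integrands defining the two distributions differ by a function that vanishes to infinite order at $0$ and is zero for large $t$. Its Mellin transform is entire. For $J=\emptyset$, use $1/z=\int_0^1t^{z-1}dt$.

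Finally, every nonzero point is $W_K$-conjugate to a point on the face indexed by some $J\subsetneq K$, and that face lies in $\Omega_J$. ∎

### 2.2 Proof of Theorem 2

Put $\gamma_\emptyset=1/z$, and $\gamma_J=\Gamma(L_J/2)$ for $J\ne\emptyset$. We claim that
$$Z_K=\sum_cH_{K,c}\prod_{J\in c}\gamma_J,\tag{5}$$
where the $H_{K,c}$ are entire families of distributions and $c$ runs over chains of subsets of $K$. We also claim that on $\mathbb R^K\setminus0$ only chains of proper subsets are needed.

This is clear for $K=\emptyset$. For $K\ne\emptyset$, the claim on $\mathbb R^K\setminus0$ follows by induction from Lemma 5 and a partition of unity. Averaging under $x\mapsto-x$, we may take the coefficient distributions there to be even.

For such an even distribution $H$, the function
$$f(a)=\langle H,\chi_K\,\varphi(a\,\cdot)\rangle\qquad(a\in\mathbb R)$$
is smooth, compactly supported and **even**. It is entire in $(s,z)$. By Taylor expansion at $a=0$, the integral $\int_0^\infty a^{L_K-1}f(a)\,da$ has at most simple poles, at $L_K=0,-2,-4,\dots$. So it equals $\gamma_K$ times an entire function, which depends continuously on $\varphi$. Now (4) proves (5). We also record that near $L_K=0$,
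$$\int_0^\infty a^{L_K-1}f(a)\,da=\frac{\varphi(0)\langle H,\chi_K\rangle}{L_K}+\text{holomorphic}.\tag{6}$$

Take $K=I$, pair with $\chi_I$, and restrict to the line $z=Ns-r$. On this line $L_J=\ell_J(s)$, so (3) gives Theorem 2. ∎

### 2.3 A residue criterion

Call a nonempty $J\subsetneq I$ *resonant at $q$* if $\ell_J(q)\in\{0,-2,-4,\dots\}$. Call $\emptyset$ resonant only at $q=r/N$.

**Proposition 6.** *Suppose that every $J$ resonant at $q$ satisfies*
$$q_J=q,\qquad\text{and}\qquad q_K<q\ \text{ whenever }J\subsetneq K\subsetneq I.$$
*Then $\mathcal P_J$ and $\xi_J(q)$ are finite for these $J$, the function $\xi_\Phi$ has at most a simple pole at $q$, and (1) holds.*

*Proof.* Let $X\subseteq\mathbb R^K$ be a flat of the arrangement of $\Phi_K$. The subsystem vanishing on $X$ is conjugate to some $\Phi_J$ with $J\subseteq K$. We call $X$ resonant if $J$ is, and define $N_X,W_X,\xi_X$ accordingly.

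Let $Q_X$ be the product of the positive coroots of $\Phi_K$ that do not vanish on $X$. Let $dx_X$ be the Lebesgue measure on $X$ normalized by the lattice $X\cap\mathbb Z^K$. Put
$$\mu_K=\sum_{X\text{ resonant}}\frac{|W_X|\,\xi_X(q)}{N-N_X}\,|Q_X|^{-q}dx_X.$$

We prove the following by induction on $|K|$. The coefficients of $\mu_K$ are finite, each measure $|Q_X|^{-q}dx_X$ is locally finite, and $Z_K(s,Ns-r)$ has at most a simple pole at $q$ with residue $\mu_K$. For $K=I$ we assert this only away from the origin.

The case $K=\emptyset$ is clear. Away from the origin the assertion follows from Lemma 5, because the flats meeting $\Omega_J$ are exactly the products of $\mathbb R^{K\setminus J}$ with flats of $\Phi_J$. To cross the origin when $K\ne I$, we distinguish three cases.

1. *No subset of $K$ is resonant.* Then $Z_K$ is holomorphic by (5), and $\mu_K=0$.

2. *$K$ is resonant.* By hypothesis, $\ell_K(q)=0$ and no proper subset of $K$ is resonant. So away from the origin, $Z_K$ is holomorphic in both variables near $(q,Nq-r)$. This point lies on $L_K=0$. By (3), $\xi_K$ is holomorphic at $q$. By (4) and (6), the residue is $|W_K|\xi_K(q)\delta_0/(N-N_K)=\mu_K$.

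3. *A proper subset of $K$ is resonant.* Then $\ell_K(q)>0$, so the integral (4) converges near $s=q$ and creates no further pole. For a resonant flat $X$, the measure $|Q_X|^{-q}dx_X$ scales under dilation with exponent
$$\dim X-q(N_K-N_X)=\ell_K(q)>0.$$
It is therefore finite near the origin. By (4) and this scaling, the residue is
$$\int_0^\infty a^{\ell_K(q)-1}\langle\mu_K,\chi_K\varphi(a\,\cdot)\rangle\,da=\langle\mu_K,\varphi\rangle.$$

This completes the induction. By (3), $|W|\operatorname{Res}_{s=q}\xi_\Phi=\langle\mu_I,\chi_I\rangle$.

Up to null sets, the resonant flats are tiled by the faces $wC_J$ with $q_J=q$. Each $J$ gives $|W|/|W_J|$ faces. On each face, the measure $|Q_X|^{-q}dx_X$ is dilation invariant, so its integral against $\chi_I$ is $\mathcal P_J$. This proves that $\mathcal P_J<\infty$ and gives (1). ∎

## 3. Proof of Theorem 4

The case $r=1$ is classical, so let $r\in\{2,3\}$. We split $\xi_\Phi$ into $2^r-1$ terms and show that each has sign $(-1)^r$.

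### 3.1 The decomposition

Local polar coordinates show that $|P|^{-\sigma}$ is integrable on the unit sphere for $\sigma<1$ in rank two, for $\sigma<2/3$ in type $A_3$, and for $\sigma<1/2$ in types $B_3,C_3$. Each bound exceeds $r/N$.

It follows that $|P|^{-\sigma}$ is integrable on the affine hyperplane $x_i=1$ for $\sigma$ near $r/N$. Indeed, radial projection gives the integrand $|P|^{-\sigma}|x_i|^{N\sigma-r}$ on a hemisphere, where $|P|\ll|x_i|\le1$. For $s$ near $r/N$, put
$$F_i(s)=\int_{x>0,\ x_i=1}P(x)^{-s}.$$

We use Shintani's representation [S]. On $(0,\infty)^N$ put
$$d\nu_s=\prod_\beta\frac{u_\beta^{s-1}du_\beta}{\Gamma(s)},\qquad t_i=\sum_\beta b_i(\beta)u_\beta,\qquad \rho=\sum_it_i.$$
Then $P(x)^{-s}=\int e^{-x\cdot t}d\nu_s$ for $x>0$. Integration in $x$ gives
$$\int e^{-t_i}\prod_{k\ne i}t_k^{-1}\,d\nu_s=F_i(s)\qquad(s\text{ near }r/N),\tag{7}$$
$$\int\prod_i(1+t_i)^{-1}d\nu_\sigma=\int_{x>0}e^{-\sum x_i}P^{-\sigma}dx<\infty\qquad(0<\sigma<r/N).\tag{8}$$

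The measure $d\omega_s=\prod t_i^{-1}d\nu_s$ is the product of $\rho^{Ns-r-1}d\rho$ and an angular measure. Apply (7) on the region where $t_i$ is the largest coordinate. This shows that the angular measure has finite total variation near $s=r/N$, with holomorphic total mass $A(s)$. Summing over $x\in\mathbb Z_{>0}^r$ now gives, for $s$ slightly above $r/N$,
$$\xi_\Phi(s)=\int\Big(\prod_i\frac{t_i}{e^{t_i}-1}-\mathbf 1_{\rho\le1}\Big)d\omega_s+\frac{A(s)}{Ns-r}.$$
The bracket is $O(\min(\rho,1/\rho))$, so this identity continues across $r/N$. For $s$ slightly below $r/N$, its last term equals $-\int_{\rho>1}d\omega_s$.

Put $\phi(t)=(e^t-1)^{-1}-t^{-1}$. For $s$ slightly below $r/N$ we obtain
$$\xi_\Phi(s)=\sum_{\emptyset\ne J\subseteq I}T_J(s),\qquad 
T_J(s)=\int\prod_{i\in J}\phi(t_i)\prod_{k\notin J}t_k^{-1}\,d\nu_s.\tag{9}$$
On $(0,\infty)$ we have
$$\phi<0,\qquad \phi'=\frac1{t^2}-\frac1{4\sinh^2(t/2)}>0,\qquad |\phi|\ll\frac1{1+t},\qquad\phi'\ll\frac1{(1+t)^2}.$$
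Each integrand in (9) is thus $O(\min(\rho,1))$ relative to $d\omega_s$, so each $T_J$ converges absolutely.

We now continue each $T_J$ meromorphically to the strip $0<\Re s<r/N$. Identity (9) then holds throughout that strip.

### 3.2 The terms with $|J|\ge r-1$

By (8), $T_I$ converges throughout the strip. It has sign $(-1)^r$ for real $s$.

Let $J=I\setminus\{k\}$. There are $M=N-N_J\le N-r+1$ positive coroots with $b_k(\beta)>0$. Let $t_i'$ be their contribution to $t_i$. In $T_J$, substitute $u_\beta\mapsto au_\beta$ for these coroots and differentiate at $a=1$. This gives
$$(1-Ms)\,T_J(s)=\int\sum_{i\in J}\frac{t_i'}{t_k}\,\phi'(t_i)\prod_{l\in J\setminus\{i\}}\phi(t_l)\,d\nu_s.$$
Since $t_i'\ll\min(t_i,t_k)$, the integrand is $O\big(\prod_{l\in I}(1+t_l)^{-1}\big)$. By (8), this justifies the differentiation and shows that the right side is holomorphic in the strip. Its sign for real $s$ is $(-1)^r$.

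Hence $(-1)^rT_J(s)>0$ for $0<s<1/(N-r+1)$. This completes the proof in rank two.

### 3.3 The terms with $|J|=1$ in rank three

Put $w=Ns-2$. By homogeneity and (7), the image of $\prod_{k\ne i}t_k^{-1}d\nu_s$ under $t_i$ is $F_i(s)t^{w-1}dt/\Gamma(w)$. For $0<w<1$ one has $\int_0^\infty\phi(t)t^{w-1}dt=\Gamma(w)\zeta(w)$. Therefore
$$T_{\{i\}}(s)=\zeta(Ns-2)F_i(s).$$
Since $\zeta<0$ on $(-2,1)$, it remains to continue $F_i$ and to show that $F_i(s)>0$ for $0<s<1/(N-2)$. We ignore positive factors of the form $c_1c_2^s$.

We express $F_i$ through integrals over bounded regions, using contour relations of Dotsenko–Fateev type (compare [FW, M3]). Put $\theta=\pi s/2$. For real $a_1,\dots,a_k$ that are distinct and $1/k<s<1$, Cauchy's theorem in the lower half-plane gives
$$\int_{\mathbb R}e^{2i\theta\,\#\{l:\,a_l>x\}}\prod_{l=1}^k|x-a_l|^{-s}dx=0.\tag{10}$$
We integrate (10) over families of parallel lines in the plane $x_i=\text{const}$. We do so for $s$ near $r/N$, where all the integrals converge absolutely. The integrals over bounded regions are holomorphic in the whole strip and positive for real $s$. The resulting formulas therefore give the required continuation.

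**Type $A_3$.** Take the four points $-1,1,a,b$. The density is $|(a^2-1)(b^2-1)(a-b)|^{-s}$. Denote its integrals over the following regions by the indicated letters:
$$R:\ -1<b<a<1,\qquad S:\ |b|<1<a,\qquad U:\ 1<b<a,\qquad U':\ a<-1,\ b>1.$$
Then $F_1,F_3$ are positive multiples of $U$, and $F_2$ is a positive multiple of $U'$. Apply (10) in $a$, first for $|b|<1$ and then for $b>1$:
$$S\cos3\theta+R\cos\theta=0,\qquad 2e^{i\theta}U\cos\theta+e^{4i\theta}S+e^{6i\theta}U'=0.$$
The second relation gives
$$2U\cos\theta\sin5\theta=-S\sin2\theta,\qquad U'\sin5\theta=-S\sin3\theta.$$
For $0<s<1/4$ we have $0<\theta<\pi/8$. So the continued values satisfy $S<0$ and $U,U'>0$.

**Types $B_3,C_3$.** Use coordinates in which the chamber is $y_1>y_2>y_3>0$.

For $F_3$, set $y_3=1$ and take $y_1^{-2},y_2^{-2}$ as variables. We get the two-dimensional Selberg integral [FW] with parameters $(\frac{5s-1}2,\,1-s,\,-\frac s2)$. It equals
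$$\frac{\Gamma(\frac{5s-1}2)\,\Gamma(\frac{4s-1}2)\,\Gamma(1-s)^2\,\Gamma(1-\frac{3s}2)}{\Gamma(\frac{1+2s}2)\,\Gamma(\frac{1+s}2)\,\Gamma(1-\frac s2)}.$$
For $0<s<1/7$ exactly two factors are negative, so $F_3>0$.

For $F_1$ and $F_2$, use the plane $y=(x,v+1,v-1)$. The density is
$$\big|xv(v^2-1)\big(x^2-(v-1)^2\big)\big(x^2-(v+1)^2\big)\big|^{-s},$$
which is even in $x$ and in $v$. The quadrant $x,v>0$ has six regions:
$$\begin{array}{llll}
v<1:&R_1:\ x<1-v,&R_2:\ |x-1|<v,&S_1:\ x>v+1;\\
v>1:&U:\ x<v-1,&S_2:\ |x-v|<1,&U':\ x>v+1.
\end{array}$$
Here $F_1$ and $F_2$ are positive multiples of $U$ and $U'$ respectively.

Apply (10) on the lines $v=c$ with $0<c<1$, and then on the lines $v-x=c$ with $|c|<1$:
$$\begin{aligned}S_1\cos5\theta+R_2\cos3\theta+R_1\cos\theta&=0,\\ S_2\cos6\theta+R_2\cos4\theta+R_1(1+\cos2\theta)&=0.\end{aligned}\tag{11}$$
Next use the lines $v-x=c$ with $c>1$. This half-plane consists of reflected copies of $U,U,S_2,R_2,U',S_1,S_1,U'$. Starting from $v=+\infty$, they are reached after $0,1,2,3,3,4,5,6$ crossings respectively. Hence
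$$2e^{i\theta}U\cos\theta+e^{4i\theta}S_2+e^{6i\theta}R_2+2e^{9i\theta}(U'\cos3\theta+S_1\cos\theta)=0.$$
Multiply by $e^{-9i\theta}$, or by $e^{-i\theta}$, and take imaginary parts:
$$\begin{aligned}2U\cos\theta\sin8\theta&=-S_2\sin5\theta-R_2\sin3\theta,\\
2U'\cos3\theta\sin8\theta&=-S_2\sin3\theta-S_1(\sin7\theta+\sin9\theta)-R_2\sin5\theta.\end{aligned}\tag{12}$$

For $0<s<1/7$ we have $0<\theta<\pi/14$. Then (11) gives $-S_1>R_2$ and $-S_2>R_2$. Also $0<\sin3\theta<\sin5\theta<\sin7\theta$ and $\sin8\theta,\sin9\theta>0$. So (12) gives $U,U'>0$.

Every term of (9) therefore has sign $(-1)^r$, which proves Theorem 4. ∎

## 4. Proof of Theorem 1

**Resonant sets.** By Theorem 2, every pole is real and has a resonant set.

For $|J|\le3$, the values $q_J$ are ordered by $|J|$, as we now check. We have $(n_1,n_2,n_3)=(1,3,6)$ in types $A,D,E$ and $(1,4,9)$ in types $B,C,F$. Since $N_J\ge|J|$, the inequality
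$$(r-j)(n_{j+1}-j)<N-j\tag{13}$$
implies $q_J>q_K$ whenever $|J|=j$ and $|K|=j+1<r$.

Direct substitution proves (13) for $j=0,1$ and $r\ge3$. For $j=2$, the right side minus the left side is $(r-3)(r-4)/2$ in type $A$ and $(r-3)(r-4)$ in types $B,C$. It is $(r-2)(r-3)$ in type $D$, and it is positive in types $E,F$. Thus
$$q_J>q_K\qquad\text{for proper subsets with }|J|<|K|\le3.\tag{14}$$
The only exceptions are equalities for $\Phi=X_4$ with $X\in\{A,B,C\}$, where $J$ has type $A_1\times A_1$ and $K$ has type $X_3$.

Let $q>\sigma_\Phi$, and let $J$ be resonant at $q$. Then $q\le q_J$, so $|J|\le3$. If $q\ne q_J$, then $J\neq\emptyset$, and (14) gives
$$q\le q_J-\frac2{N-N_J}\le\frac{r-1}{N-1}-\frac2{N-1}\le\sigma_\Phi.$$
This is a contradiction. So the resonant sets are exactly those with $q_J=q$.

**Simple poles.** Exclude the three exceptional points. By (14) and the definition of $\sigma_\Phi$, all resonant sets have the same size and Proposition 6 applies.

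Let $J$ be resonant, and let $J'$ be an irreducible component of $J$, of rank $k\le3$. Delete from $J$ one node of $J'$, choosing the middle node if $k=3$. Call the result $K$. Then $N_J-N_K=N_{J'}-k+1$. By (14),
$$0>\ell_K(q)=q(N_J-N_K)-1.$$
So $q<1/(N_{J'}-k+1)$, and Theorem 4 applies to $\xi_{J'}(q)$. Multiplying over the components gives $(-1)^{|J|}\xi_J(q)>0$. Hence all terms of (1) are nonzero and have the stated sign.

**Double poles.** Let $\Phi=X_4$ and $K$ be as in the exceptions to (14). Then $q=1/(N_K-2)=1/(N-N_K)$. The only resonant proper subset of $K$ is its pair $J$ of end nodes.

By (5), away from the origin $Z_K=H/L_J$, with $H$ even and holomorphic near $(q,Nq-r)$. Put $h=\langle H,\chi_K\rangle$. By (4) and (6),
$$Z_K=\frac1{L_J}\Big(\frac{h\,\delta_0}{L_K}+\text{holomorphic}\Big).$$
On the line $L_K=0$ we have $L_J=(N_K-2)(s-q)$. So (3), together with formula (1) for the rank-three system $\Phi_K$, gives
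$$h(q,Nq-r)=|W_K|\,c^{-q}\zeta(q)^2.$$
Here $c$ is the product of the nonzero coefficients of the middle node in the positive coroots of $\Phi_K$.

Every other proper subset of $I$ contains no resonant chain of length two, so its distribution has at most a simple pole. Apply Lemma 5 and sum over faces as in Proposition 6. This gives
$$\lim_{s\to q}(s-q)^2\xi_\Phi(s)=\sum_K\frac{\mathcal P_K\,c^{-q}\zeta(q)^2}{(N-2)(N-N_K)}.$$
For $A_4,B_4,C_4$ respectively, there are $2,1,1$ sets $K$, with $c=1,8,2$ and $\mathcal P_K=1,2^{-q},1$. These are the three stated coefficients.

**The explicit lists.** In the classical families, $n_m$ equals $m(m+1)/2$ in type $A$, $m^2$ in types $B,C$, and $m(m-1)$ in type $D$ when $m\ge3$. Hence
$$\max_{|K|=m}q_K=p_m\qquad(m<r,\text{ with }m\ge3\text{ in type }D).\tag{15}$$
For $r\ge5$ it follows that $p_3>\sigma_\Phi$, so the half-plane contains at least five poles. The inequality $(r-3)/(N-3)>p_4$ holds for $r\ge10$ in types $A,B,C$ and for $r\ge7$ in type $D$.

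In type $E$, the proper parabolic subsystems of ranks $4,5,6,7$ have at most $12,20,36,63$ positive roots. So for $E_6,E_7,E_8$ we get $\max_{|K|\ge4}q_K=\frac1{12},\frac1{17},\frac1{27}$. Each is less than $(r-3)/(N-3)$.

Listing the subdiagrams with at most three nodes now gives the lists in Section 1. ∎

## 5. Proof of Theorem 3

Fix any $j,n\ge0$ and put $q=(r-j)/(N-n)$. Then
$$\ell_K(q)=|K|-j-q(N_K-n),\qquad \frac1q=\frac1{p_j}+O(1/r).\tag{16}$$
For large $r$, (15) gives $q_K<q$ whenever $|K|\ge\max(j+1,3)$.

For the remaining $K$, the number $N_K$ is bounded and $q=O(1/r)$. So $\ell_K(q)=|K|-j+O(1/r)$, and this is an integer only if $N_K=n$. Thus for large $r$:

- $q_K<q$ whenever $|K|>j$;
- every resonant $K$ has $N_K=n$ and $j-|K|\in\{0,2,4,\dots\}$.

**(a)** Under the hypothesis, the resonant sets are exactly those with $|J|=j$ and $N_J=n$, and Proposition 6 applies. These sets have finitely many isomorphism types, and $q\to0$. By (2), $(-1)^j\xi_J(q)>0$ for all of them once $r$ is large. So (1) is nonzero with sign $(-1)^j$.

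For any $n$, the least rank of a parabolic subsystem with $n$ positive roots is an admissible $j$. Such subsystems exist for large $r$, for example $A_1^n$. By (16), distinct pairs $(j,n)$ give distinct poles for large $r$. Hence the number of positive poles tends to infinity.

**(b)** Let $q$ be a pole with $r-Nq\le m$, and let $K$ be resonant at $q$. Then $q_K\ge q\ge(r-m)/N$. The first statement above, with $(j,n)=(m,0)$, gives $|K|\le m$. Therefore
$$r-Nq=|K|-\ell_K(q)-N_Kq$$
is within $O(1/r)$ of a nonnegative integer. Conversely, (a) applies to $(j,n)=(k,n_k)$ for every $k$.

**(c)** Here $q=(r-m)/(N-n_m)$ and $N-n_m=d/q$. By (15), $q_K<q$ for $|K|>m$. For $1\le|K|\le m$ we have $0\le q(n_m-N_K)<1$. By (16), resonance then forces $N_K=n_m$, so $K$ has type $X_m$. Proposition 6 gives
$$\operatorname*{Res}_{s=q}\xi_{X_r}=\frac qd\,\xi_{X_m}(q)\sum_{J\text{ of type }X_m}\mathcal P_J,$$
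with finite periods. It remains to show that the last sum is $d\kappa G$.

*Types $B,C,D$.* There is one such $J$. In unimodular coordinates its face is $y_1>\dots>y_d>0$. In types $C,D$ we have there
$$P/P_J=\prod_ky_k^{1/q-d+1}\prod_{k<l}(y_k^2-y_l^2).$$
In type $B$ there is an additional factor $2^d$.

In types $C,D$, the Laguerre form of Selberg's integral [FW] gives, for $\varepsilon>0$,
$$\int_{C_J}(P/P_J)^{-q}\prod_ky_k^{2\varepsilon}e^{-y_k^2}\,dy=\frac1{2^dd!}\prod_{k=1}^d\frac{\Gamma(\varepsilon+(k-1)q/2)\,\Gamma(1-kq/2)}{\Gamma(1-q/2)}.$$
In polar coordinates, the left side is $\frac12\Gamma(d\varepsilon)(\mathcal P_J+o(1))$ as $\varepsilon\to0$. Hence $\mathcal P_J=d\,2^{1-d}G$. In type $B$ this is multiplied by $2^{-dq}$.

*Type $A$.* Place the $m+1$ coincident points at $0$, and call the others $y_1,\dots,y_d$. The $d+1$ faces tile the region $y_1>\dots>y_d$. So
$$d!\sum_J\mathcal P_J=\mathcal S:=\int_{S^{d-1}}\prod_k|y_k|^{-(m+1)q}\prod_{k<l}|y_k-y_l|^{-q}<\infty.$$
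Morris's integral [FW] states that, where the left side converges,
$$\int_{[-\pi,\pi]^d}\prod_k|1-e^{iy_k}|^{2a}\prod_{k<l}|e^{iy_k}-e^{iy_l}|^{2b}\,dy=(2\pi)^d\prod_{k=0}^{d-1}\frac{\Gamma(1+2a+kb)\,\Gamma(1+(k+1)b)}{\Gamma(1+a+kb)^2\,\Gamma(1+b)}.$$
Take $2b=-q$ and $2a=\varepsilon-(m+1)q$, and let $\varepsilon\to0^+$.

Away from $y=0$, each singularity has a local model that also occurs in $\mathcal S$. That part of the integral therefore stays bounded. A neighbourhood of $0$ contributes $(\mathcal S+o(1))/(d\varepsilon)$. On the right side, $1+2a+kb=\varepsilon+(d-1-k)q/2$. Comparing the two sides gives
$$\sum_J\mathcal P_J=\frac{d\,(2\pi)^d\,G}{\prod_{k=m+1}^r\Gamma(1-kq/2)^2}.$$
The map $k\mapsto2/q-k$ permutes $\{m+1,\dots,r\}$. Euler's reflection formula therefore turns this expression into $d\kappa G$.

Finally, the zeros of the nonzero meromorphic function $\xi_{X_m}$ cannot accumulate at $0$. So the residue vanishes for at most finitely many $r$. In particular, the unboundedness of the number of positive poles does not depend on (2). ∎
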